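\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Density of Minimal Cones]{Asymptotically Sharp Lower Bounds on Density for Topologically Nontrivial Minimal Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a regular minimal cone in $\R^{n+1}$ whose complement has a nontrivial $k$-th homotopy group has density greater than $e^{-4/(n-1)}$ times the entropy of the round $k$-sphere. The cone need not be area-minimizing or stable. For each $k$ the bound is sharp as $n\to\infty$.
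\end{abstract}

\maketitle

\section{Introduction}

This paper bounds the density of a minimal cone from below in terms of the lowest degree in which its complement has topology. By a \emph{regular minimal cone} we mean a cone $\cC\subset\R^{n+1}$, with vertex $0$, whose link $\cC\cap\Sp^n$ is a smooth closed embedded minimal hypersurface of $\Sp^n$. Its \emph{density} is
\[
\Theta(\cC)=\frac{\mathcal H^{n-1}(\cC\cap\Sp^n)}{\mathcal H^{n-1}(\Sp^{n-1})}.
\]
For an $m$-dimensional hypersurface $\Sigma$, the Gaussian areas and the Colding--Minicozzi \emph{entropy} \cite{CM} are
\[
F_{x_0,\tau}(\Sigma)=(4\pi\tau)^{-\frac m2}\int_\Sigma e^{-\frac{|x-x_0|^2}{4\tau}}\,d\mathcal H^m,
\qquad
\lambda(\Sigma)=\sup_{x_0,\ \tau>0}F_{x_0,\tau}(\Sigma).
\]
Huisken's monotonicity formula \cite{Hui} gives $\lambda(\cC)=\Theta(\cC)$. Stone \cite{Sto} computed that $\lambda(\Sp^k)=\lambda(\Sp^k\times\R^l)$ decreases from $\lambda(\Sp^1)\approx1.52$ to $\sqrt2$ as $k\to\infty$.

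Ilmanen--White \cite[Theorem 2]{IW} proved that if $\cC$ is \emph{area-minimizing} and a component of its complement has nontrivial $k$-th homotopy group, then $\Theta(\cC)\ge\lambda(\Sp^k)$. For cones that are merely minimal, Zhu \cite{Zhu} obtained topological lower bounds that tend to $1$ as $n\to\infty$. Bernstein--Wang \cite{BW} showed, for $n\le6$, that $\Theta(\cC)\ge\lambda(\Sp^{n-1})$ if a component of the complement is not contractible, and that $\Theta(\cC)\ge\lambda(\Sp^{n-2})$ if a component is not a homology ball. They point out that the bound $\lambda(\Sp^k)$ is open for cones that do not minimize area.

A recent preprint of OpenAI \cite{OAI} proves the Solomon--Yau conjecture, which for $n=3$ is due to Marques--Neves \cite{MN}. Write $\cC_{p,q}$ for the minimal cone over a product of a $p$-sphere and a $q$-sphere. The result is that every non-flat regular minimal cone in $\R^{n+1}$ satisfies
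\begin{equation}\label{SY}
\Theta(\cC)\ge\min_{p+q=n-1,\ p,q\ge1}\Theta(\cC_{p,q}).
\end{equation}
This contains both of the Bernstein--Wang bounds just quoted. However, it does not see $k$, and its right side tends to $\sqrt2$ as $n\to\infty$. The topology of cones of small entropy is also the subject of the preprint \cite{Doan}, whose statements we have not been able to consult.

We prove that the Ilmanen--White bound holds for all regular minimal cones, up to a factor that tends to $1$ with the dimension.

\begin{thm}\label{MainThm}
For $n\ge3$ and $k\ge1$, let $\cC$ be a regular minimal cone in $\R^{n+1}$. If a component of $\R^{n+1}\setminus\cC$ has nontrivial $k$-th homotopy group, then
\[
\Theta(\cC)>e^{-\frac4{n-1}}\,\lambda(\Sp^k).
\]
\end{thm}

The same conclusion holds if the link has nontrivial $k$-th homology for some $1\le k\le n-2$. Indeed, the Mayer--Vietoris sequence and the Hurewicz theorem then give a component with $\pi_j\ne0$ for some $1\le j\le k$.

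Theorem \ref{MainThm} is strictly stronger than \eqref{SY} whenever $n-1\ge60k$; see Appendix \ref{App}. It also determines the optimal bound in the limit of large dimension.

\begin{cor}\label{SharpCor}
Let $\theta(n,k)$ be the infimum of the densities of the cones in Theorem \ref{MainThm}. Then, for each $k\ge1$,
\[
\lim_{n\to\infty}\theta(n,k)=\lambda(\Sp^k).
\]
\end{cor}

Combining Theorem \ref{MainThm} with \eqref{SY} gives a bound above $\sqrt2$ that does not depend on the dimension at all. This corollary is the only result of the paper that relies on \cite{OAI}.

\begin{cor}\label{FreeCor}
Every cone as in Theorem \ref{MainThm} satisfies $\Theta(\cC)>\lambda(\Sp^{24k})>\sqrt2$.
\end{cor}

We have not been able to remove the factor $e^{-4/(n-1)}$, and because of it Theorem \ref{MainThm} gives nothing new in low dimensions. In particular, we prove neither the exact inequality $\Theta(\cC)\ge\lambda(\Sp^k)$ nor the stronger inequality $\Theta(\cC)\ge\Theta(\cC_{k,n-1-k})$ that one may expect for $k\le\frac{n-1}2$.

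The strategy comes from Ilmanen--White \cite{IW} and White \cite{WhiTop}; see also \cite{HW}. A monotone flow that carries a smoothing of $\cC$ across the vertex kills a homotopy class, and so it must pinch a neck $\Sp^j\times\R^{n-j}$ with $j\le k$. In \cite{IW} such a flow is obtained from the Hardt--Simon foliation. If $\cC$ is not minimizing, a smoothing may instead be repelled from the vertex along a self-expander. This is why \cite{BW} uses several flows of alternating direction, which loses track of $k$.

We use a single flow and push it across the vertex with a pressure $f(t)$. The pressure multiplies Gaussian areas by at most $\exp(\frac14\int f^2)$. The new point is that a pressure with $\frac14\int f^2<\frac4{n-1}$ is enough for every minimal cone, whatever its curvature. Roughly, a sphere of radius $r$ shrinks with speed $n/r$, which is the speed of a grim reaper of width about $r/n$. So the pressure only has to open a gap of that width along the cone.

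To avoid developing a singularity theory for forced flows, we work with steep smooth graphs in $\R^{n+2}$, as in Evans--Spruck \cite{ES}, and locate the neck by Morse theory. Star-shapedness replaces mean convexity, as in Smoczyk \cite{Smo}.

Section \ref{FlowSec} contains the estimates for forced flows. In Section \ref{TopSec} we bound the density of $\cC$ in terms of any pressure that pushes the flow across the vertex. In Section \ref{DenSec} we construct such a pressure and deduce the results above.

\subsection*{Notation and conventions}
We set $N=n+1$ and let $\be$ be the last coordinate vector of $\R^{N+1}$. If a hypersurface has unit normal $\nu$, then $A=-d\nu$ and $H=\operatorname{tr}A$, so the mean curvature vector is $H\nu$. Graphs are oriented by the upward normal, and $\omega=\nu\cdot\be$. A \emph{Gaussian ratio} of a flow $\{M_t\}$ centered at $(X,t)$ is a number $F_{X,\tau}(M_{t-\tau})$.

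\section{Forced mean curvature flows}\label{FlowSec}

We will use the following known results.
\begin{itemize}
\item[(A)] \emph{Local regularity} \cite{WhiReg}. There is an $\epsilon_0=\epsilon_0(N)\in(0,1)$ with the following property. Consider smooth proper mean curvature flows in $\R^{N+1}$ whose Gaussian ratios, with centers in a fixed open set and scales below a fixed number, are less than $1+\epsilon_0$. These flows obey uniform curvature bounds on compact subsets of that set. The same holds with a bounded smooth forcing term, which disappears under the blow-up used in the proof. In particular, if smooth flows converge as Brakke flows, the convergence is smooth wherever the limit is smooth with multiplicity one.
\item[(B)] \emph{Mean convex shrinkers} \cite[Theorem 0.17]{CM}. A smooth complete connected embedded self-shrinker in $\R^{N+1}$ with $H\ge0$ and polynomial volume growth is a hyperplane or a round cylinder $\Sp^j\times\R^{N-j}$, $1\le j\le N$.
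\item[(C)] \emph{Strong maximum principle} \cite[\S8]{Ham}. Let $B\ge0$ be a symmetric endomorphism satisfying $(\nabla_t-\Delta)B=|A|^2B$ on a connected, possibly incomplete, flow. The rank of $B$ at any point is at least its rank at any earlier point. At all but finitely many times, $\ker B$ is a parallel subbundle.
\end{itemize}

A \emph{pressure} is a smooth function $f\colon[0,\infty)\to(0,\infty)$ with
\[
f'\le0\le f+2tf'.
\]
The graphs $M_t\subset\R^{N+1}$ of a function $u(\cdot,t)$ on $\R^{n+1}$ move with velocity $(H+f)\nu$ exactly when
\begin{equation}\label{GraphEq}
u_t=\Big(\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}\Big)u_{ij}+f(t)\sqrt{1+|Du|^2}.
\end{equation}
Suppose all derivatives of positive order of the initial function are bounded. The maximum principle preserves the gradient bound, so the equation is uniformly parabolic. By the standard theory \cite{LSU}, there is a smooth solution for all $t\ge0$, and its derivatives of positive order are bounded on bounded time intervals.

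\begin{lem}\label{EstLem}
Let $g_0$ be a smooth function on $\R^{n+1}$ whose derivatives of positive order are bounded, and suppose $g_0-x\cdot Dg_0\le\eps$. For $\Lambda\ge1$, let $u=u_\Lambda$ solve \eqref{GraphEq} with $u(\cdot,0)=\Lambda g_0$. On each bounded time interval the following hold, with $C$ independent of $\Lambda$:
\begin{enumerate}
\item $|Du|+|u_t|\le C\Lambda$;
\item $|A|\le C\Lambda\omega$;
\item $2t(H+f)\ge(u-\eps\Lambda)\,\omega-|x|$;
\item $F_{X,\tau}(M_t)\le\exp\big(\frac14\int_s^tf^2\big)F_{X,\tau+t-s}(M_s)$ for $s\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal L$ be the linearization of \eqref{GraphEq} at $u$. It is a parabolic operator with bounded coefficients and no zeroth order term. Differentiating the equation along translations and parabolic dilations gives
\[
\mathcal Lu_i=0,\qquad \mathcal Lu_t=\frac{f'}{\omega},\qquad
\mathcal L(x\cdot Du-u+2tu_t)=\frac{f+2tf'}{\omega}\ge0.
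\]
All these functions grow at most linearly, so the maximum principle applies. The first two equations give (1). The third gives $2tu_t\ge u-x\cdot Du-\eps\Lambda$. This implies (3), because $H+f=\omega u_t$ and $\omega|Du|\le1$.

In the normal parametrization,
\[
(\partial_t-\Delta)\omega=|A|^2\omega,\qquad(\nabla_t-\Delta)A=|A|^2A+fA^2 .
\]
At $t=0$ we have $|A|\le\omega|D^2u|\le C\Lambda\omega$. Since $fA^2\ge0$, the tensor maximum principle preserves $A+C\Lambda\omega I\ge0$. Together with $H\le\omega u_t\le C\Lambda\omega$, this gives (2).

For (4), let $\varrho$ be the $N$-dimensional backward heat kernel centered at $(X_0,t_0)$, and put $y=H+\frac{(X-X_0)\cdot\nu}{2(t_0-t)}$. Huisken's computation \cite{Hui} gives
\[
\frac d{dt}\int_{M_t}\varrho=-\int_{M_t}(y^2+fy)\varrho\le\frac{f^2}4\int_{M_t}\varrho. \qedhere
\]
\end{proof}

As $\Lambda\to\infty$, the sublevel sets of $u_\Lambda/\Lambda$ move by mean curvature and pressure in the following weak sense.

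\begin{defn}
An \emph{$f$-subflow} is a closed set $Z\subset\R^{n+1}\times[0,\infty)$, with time slices $Z_t$, that has the following property. Suppose $\Phi$ is smooth near $(x,t)\in Z$, with $t>0$, and its restriction to $Z\cap\{t'\le t\}$ has a local maximum at $(x,t)$. Then at that point
\begin{equation}\label{Touch}
\Phi_t\ge\Delta\Phi-D^2\Phi(\xi,\xi)+f|D\Phi|,
\end{equation}
where $\xi=D\Phi/|D\Phi|$ if $D\Phi\ne0$, and $\xi$ is some vector with $|\xi|\le1$ otherwise.
\end{defn}

Testing with $\Phi(x',t')=-|x'-x|^2-Mt'$ for large $M$ shows that each point of $Z$ with $t>0$ is a limit of points of $Z$ at earlier times. Testing with $r(t)-|x-c|$ then shows that a closed ball of center $c$ and radius $r(t)$ that initially misses $Z$ continues to miss it as long as
\begin{equation}\label{BallEq}
r'<f-n/r.
\end{equation}

\begin{lem}\label{LimLem}
In Lemma \ref{EstLem}, there is a sequence $\Lambda\to\infty$ along which $u_\Lambda/\Lambda$ converges locally uniformly to a function $v$ with $v(\cdot,0)=g_0$. Each set $\{v\le c\}$ is an $f$-subflow.
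\end{lem}

\begin{proof}
Convergence follows from Lemma \ref{EstLem}(1). By stability of viscosity solutions, $v$ solves
\[
v_t=\Delta v-|Dv|^{-2}D^2v(Dv,Dv)+f|Dv|.
\]
This equation is invariant under monotone relabeling of level sets; see \cite{ES} and \cite[Chapters 2 and 4]{Giga}. Hence the indicator function of $\{v\le c\}$ is a subsolution of the same equation with $-f$ in place of $f$. Testing it with $1+\Phi(x,t)-\Phi$ gives \eqref{Touch}.
\end{proof}

\section{Topological change of forced flows and entropy}\label{TopSec}

From now on $\cC\subset\R^{n+1}$, $n\ge3$, is a non-flat regular minimal cone. Its link is connected by Frankel's theorem \cite{Fra}, so $\R^{n+1}\setminus\cC$ has two components, $U$ and $V$.

We say that a pressure $f$ \emph{clears $U$ at time $T_*$} if there is a $\delta>0$ such that every $f$-subflow $Z$ satisfies
\[
Z_0\subset\{\dist(\cdot,\overline V)\le\delta\}\quad\Longrightarrow\quad Z_{T_*}\cap\overline U=\emptyset.
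\]

\begin{thm}\label{TopThm}
If $\pi_k(U)\ne0$ for some $k\ge1$, and $f$ clears $U$ at time $T_*$, then
\[
\lambda(\Sp^k)\le\exp\Big(\frac14\int_0^{T_*}f^2\,dt\Big)\,\Theta(\cC).
\]
\end{thm}

The proof needs two auxiliary results. The first is the usual comparison for the distance from a minimal hypersurface, in a form that records the cone structure.

\begin{lem}\label{DistLem}
Let $W$ be $U$ or $V$, and let $d=\dist(\cdot,\overline W)$. Let $x\notin W$ be nonzero, and let $p\in\overline W$ be a point nearest to $x$. Then $p\in\cC\setminus\{0\}$ and $x=p+d(x)\bn$, where $\bn\perp p$ is the outward unit normal of $W$ at $p$.

Moreover, for each $\eta>0$ there is a smooth function $\tilde d$ near $x$, with $|\tilde d|\ge d$, such that at $x$:
\begin{enumerate}
\item $\tilde d=d$, $D\tilde d=\bn$ and $D^2\tilde d(\bn,\cdot)=0$;
\item $p$ is an eigenvector of $D^2\tilde d$, with eigenvalue in $[0,\eta]$;
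\item the trace of $D^2\tilde d$ over $\{p,\bn\}^\perp$ is at most $n\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p=0$, then $\cC$ lies in the half-space $\{y:y\cdot x\le0\}$. Linear functions have mean zero on the link, so $\cC$ would be flat. This proves the first assertion.

Let $\kappa_1,\dots,\kappa_n$ be the principal curvatures of $\cC$ at $p$ with respect to $\bn$. They sum to zero, they satisfy $d(x)\kappa_i\le1$, and the one in the direction $p$ vanishes. Choose a small hypersurface $S\subset\overline W$ that meets $\cC$ only at $p$, and has there the same principal directions and the principal curvatures $\kappa_i-\eta$. The signed distance $\tilde d$ to $S$ is smooth near $x$. In the principal directions, its Hessian at $x$ has eigenvalues
\[
\frac{\eta-\kappa_i}{1-d(x)(\kappa_i-\eta)}\le\eta-\kappa_i .
\]
Properties (1)--(3) follow.
\end{proof}

The second result identifies the neck. Its convexity step follows White \cite{WhiNat} and Haslhofer--Kleiner \cite{HK}, with an entropy bound in place of non-collapsing.

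\begin{prop}\label{EternalProp}
Let $\{M_s\}_{s\in\R}$ be a smooth properly embedded mean curvature flow in $\R^{N+1}$ with bounded curvature and $\lambda_*=\sup_s\lambda(M_s)<2$. Suppose that $\nu\cdot\be\ge0$ and $|A|\le C_0H$ everywhere, for some $C_0>0$. Suppose also that at some point of $M_0$ we have $\nu=\be$ and $H>0$, and $A$ has at most $k+1$ positive eigenvalues. Then $\lambda_*\ge\lambda(\Sp^k)$.
\end{prop}

\begin{proof}
Passing to a component, we may assume that the flow is connected. Let $\mathscr F$ be the set of its spacetime translates and parabolic dilates. We use the compactness theorem for integral Brakke flows \cite{Ilm}, and the fact that a limit with constant Gaussian ratios about the origin is self-shrinking \cite{WhiStr}.

\emph{Step 1: A nonzero self-shrinking limit of flows in $\mathscr F$ is a multiplicity one hyperplane or round cylinder.}

Let $\mu$ be the time $-1$ slice of such a limit. It is an integral varifold, stationary for Gaussian area, with entropy at most $\lambda_*<2$. So its regular part has multiplicity one. By (A), the convergence is smooth there, and hence $|A|\le C_0H$ on the regular part.

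A tangent cone of $\mu$ that splits off $\R^{N-1}$ is a hyperplane or a union of three half-hyperplanes. In the second case, Allard's theorem \cite{All} gives a small circle that meets $\mu$ transversally in exactly three regular points. The same would then be true of the approximating hypersurfaces, which is impossible because a properly embedded hypersurface separates. By stratification \cite{WhiStr}, the singular set of $\mu$ therefore has dimension at most $N-2$.

Suppose $H=0$ at a regular point of $\mu$. On a shrinker,
\[
\Delta H-\tfrac12X\cdot\nabla H+(|A|^2-\tfrac12)H=0.
\]
By the strong maximum principle, $H$ and hence $A$ vanish on the component of the regular part through that point. This component lies in a hyperplane $\Pi$ through the origin. The singular set does not disconnect $\Pi$, so $\mu$ contains $\Pi$. The difference $\mu-\Pi$ is integral and stationary for Gaussian area, and its Gaussian area is less than $1$. By the monotonicity formula it is zero. Thus $\mu=\Pi$.

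Every tangent cone of $\mu$, viewed as a static flow, is itself a self-shrinking limit of flows in $\mathscr F$, and it has $H=0$. By the last paragraph it is a hyperplane. So $\mu$ is smooth, by Allard's theorem. It is connected, since each component has Gaussian area at least $1$. Now (B) applies.

\emph{Step 2: The flows in $\mathscr F$ that pass through the spacetime origin with $H=1$ obey uniform curvature bounds in a fixed neighborhood of the origin.}

Write $\theta(r)=F_{0,r^2}(M_{-r^2})$. By (A) and the entropy bound, it suffices to find $r_0>0$ such that $\theta(r_0)\le1+\epsilon_0/2$ for all these flows.

If there is no such $r_0$, rescaling gives flows $M^i$ in $\mathscr F$ through the origin with $h_i=H(0,0)\to0$ and $\theta(1)>1+\epsilon_0/2$. The function $\theta$ is nondecreasing and less than $2$. So there are $r_i$ and $R_i\to\infty$ such that $[r_i/R_i,r_iR_i]\subset[1,h_i^{-1/2}]$ and the oscillation of $\theta$ on this interval tends to $0$. Rescale by $1/r_i$. Then we still have $H(0,0)\to0$, and a subsequence converges to a self-shrinking flow of Gaussian area greater than $1$.

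By Step 1 and (A), the $M^i_{-1}$ converge smoothly to a round cylinder, whose mean curvature is a constant $2\eta>0$. The function $(\eta-H)_+$ is a bounded subsolution of the heat equation on each flow. So the weighted monotonicity formula \cite{EH} gives
\[
\eta-H(0,0)\le(4\pi)^{-\frac N2}\int_{M^i_{-1}}(\eta-H)_+\,e^{-\frac{|X|^2}4}.
\]
The left side tends to $\eta$ and the right side tends to $0$, which is a contradiction.

\emph{Step 3: $A\ge0$.}

Let $\beta$ be the supremum of $-\kappa_{\min}/H$ over the points where $H>0$, and suppose $\beta>0$. Rescale about points approaching this supremum so that $H=1$ there. By Step 2 we obtain a smooth local limit flow on which $B=A+\beta HI\ge0$, and at whose base point $H=1$ and $B$ has a kernel.

By (C), $\ker B$ is nontrivial and parallel at some slightly earlier time, near a point where $H>0$. So the sectional curvature vanishes on each plane spanned by a vector in $\ker B$ and a vector orthogonal to $\ker B$. But the Gauss equation gives one such plane the curvature $-\beta H\kappa_{\max}<0$. Hence $\beta\le0$.

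\emph{Step 4: The blow-down.}

By Step 3 and (C), $A$ has rank at most $k+1$ for $s<0$, and $\ker A$ is parallel for all sufficiently negative $s$. A parallel subbundle on which $A$ vanishes is constant in $\R^{N+1}$. So for these $s$ there is a subspace $E_s$, of dimension at least $N-k-1$, with $\nu\perp E_s$ on $M_s$.

The components of $\nu$ are bounded solutions of $(\partial_s-\Delta)w=|A|^2w$. Thus $\nu\perp E_s$ on $M_0$ as well, and so $\be\perp E_s$.

The flow is not flat. By Step 1, a sequence $M_s/\sqrt{-s}$ with $s\to-\infty$ converges smoothly to a round cylinder $\Sp^j\times\R^{N-j}$, $j\ge1$. The axis of this cylinder contains a limit of the $E_s$. It also contains $\be$, because $\nu\cdot\be\ge0$. Hence $N-j\ge N-k$, and $\lambda_*\ge\lambda(\Sp^j)\ge\lambda(\Sp^k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TopThm}]
Put $E=\frac14\int_0^{T_*}f^2$, and suppose for a contradiction that
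\[
e^E\Theta(\cC)<\lambda_*<\lambda(\Sp^k)
\]
for some $\lambda_*$. Let $\delta$ be as in the definition of clearing, and let $\rho=\dist(\cdot,\overline V)$.

\emph{Step 1: The initial data.}

Fix a function $g$ that is homogeneous of degree one, smooth with $Dg\ne0$ away from the origin, positive on $U$ and negative on $V$. After multiplying $g$ by a constant, there is an $L\ge1$ with $\rho\le g\le L\rho$ on $U$. The hypersurface $\Sigma=\{g=1\}$ is smooth and asymptotic to $\cC$, so it has finite entropy. Furthermore,
\begin{equation}\label{SmallCap}
\limsup_{s\to0^+}\ \sup_xF_{x,1}(s\Sigma)\le\Theta(\cC).
\end{equation}
To see this, let $s_i\to0$. If the centers $x_i$ stay bounded, then $s_i\Sigma-x_i$ subconverges as a measure to a translate of $\cC$. If $|x_i|\to\infty$, it subconverges to a hyperplane or to zero. The entropy bound controls the Gaussian tails in both cases.

For $\eps>0$ put $T_-=\eps/(2Lf(0))$. Since $\eps/\sqrt{T_-}\to0$ as $\eps\to0$, by \eqref{SmallCap} we can fix $\eps<\delta/2$ so that
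\begin{equation}\label{CapBound}
e^EF_{x,\tau}(2\eps\Sigma)\le\lambda_*\qquad\text{for all $x$ and all $\tau\ge T_-$.}
\end{equation}

Let $\psi$ be a smooth convex function with $\psi(s)=\eps$ for $s\le\eps/2$ and $\psi(s)=s$ for $s\ge3\eps/2$. Then $\psi(s)\ge s$ and $\psi(s)-s\psi'(s)\le\eps$. So $g_0=\psi(g)$ satisfies the hypotheses of Lemma \ref{EstLem}. Let $u=u_\Lambda$ be the corresponding solutions, with graphs $M_t$, where $\Lambda$ runs through the sequence in Lemma \ref{LimLem} and is large.

The inequality $\sqrt{1+|Du|^2}\le1+|Du|$ and the coarea formula give
\begin{equation}\label{Coarea}
\begin{aligned}
F_{(x_0,h),\tau}(M_0)\le{}&(4\pi\tau)^{-\frac N2}\int_{\R^{n+1}}e^{-\frac{|x-x_0|^2+(\Lambda g_0-h)^2}{4\tau}}\,dx\\
&+\int_\eps^\infty\frac{\Lambda e^{-\frac{(\Lambda s-h)^2}{4\tau}}}{\sqrt{4\pi\tau}}\,F_{x_0,\tau}(\{g_0=s\})\,ds .
\end{aligned}
\end{equation}
Each level set in the second integral is a dilate of $\Sigma$, so $\lambda(M_0)\le1+\lambda(\Sigma)$. By Lemma \ref{EstLem}(4), the area ratios of $M_t$ are bounded independently of $\Lambda$ on bounded time intervals.

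\emph{Step 2: On $\overline V$ we have $u\le\Lambda(\eps+2Lf(0)t)$.}

Let $\bar u=\Lambda\psi(L\rho)+2Lf(0)\Lambda t$. Near $\overline V$ this function does not depend on $x$. At a point of $U$, Lemma \ref{DistLem} gives a smooth function touching $\bar u$ from above, for which the right side of \eqref{GraphEq} is at most
\[
\frac{\Lambda L^2\psi''}{1+L^2\Lambda^2(\psi')^2}+f(0)\sqrt{1+L^2\Lambda^2}+O(\eta).
\]
The first term is $o(\Lambda)$ uniformly, because $\psi''$ has compact support and vanishes wherever $\psi'$ does. So for large $\Lambda$, the function $\bar u$ is a strict supersolution in the barrier sense.

The difference $u-\bar u$ is nonpositive at $t=0$ and is bounded above on bounded time intervals. As $Du$ and $D^2u$ are bounded, we may apply the maximum principle after subtracting a small multiple of $\sqrt{1+|x|^2}$. This gives $u\le\bar u$.

\emph{Step 3: There is an $R_0$, independent of large $\Lambda$, such that $|Du|\ge1$ whenever}
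\[
|x|\ge R_0,\qquad T_-\le t\le T_*,\qquad|u/\Lambda-2\eps|\le\eps/4.
\]

Otherwise there are points with $|Du|<1$ that satisfy the last two conditions, with $\Lambda_i\to\infty$ and $|x_i|\to\infty$. Translate the corresponding points of the graphs to the origin of $\R^{N+1}$. On bounded sets, the translated initial surfaces are pieces of the graph of $\Lambda_ig$. Since $|Dg|$ is bounded below and $D^2g=O(|x|^{-1})$, they subconverge smoothly to a vertical hyperplane or to the empty set.

Fix $\tau>0$ with $e^{\tau f(0)^2/4}<1+\epsilon_0/2$. By Lemma \ref{EstLem}(4) and the area bounds, the Gaussian ratios centered in any compact subset of $\R^{N+1}\times(0,\tau]$ are eventually less than $1+\epsilon_0$. By (A), the flows subconverge smoothly with multiplicity one for $t\in(0,\tau]$. Comparison with large spheres shows that each time slice of the limit is a parallel hyperplane or is empty.

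Repeating this argument finitely many times gives the same conclusion for $t\in(0,T_*]$. This contradicts $|Du|<1$ at the chosen points.

\emph{Step 4: A critical point.}

Let $\alpha\colon\Sp^k\to U$ be a map that is not null-homotopic in $U$. By Lemma \ref{EstLem}(1), after dilating $\alpha$ we may assume that $u>3\eps\Lambda$ on its image for all $t\le T_*$ and all $\Lambda$. A \emph{filling} is a continuous map $\beta\colon\overline B{}^{k+1}\to\R^{n+1}$ that extends $\alpha$. Define
\[
c(t)=\sup_\beta\ \min_{y\in\overline B{}^{k+1}}u(\beta(y),t).
\]
By Lemma \ref{EstLem}(1), $c$ is continuous. Every filling meets $\overline V$, so Step 2 gives $c(t)<2\eps\Lambda$ for $t<T_-$.

With $v$ as in Lemma \ref{LimLem}, the subflow $\{v\le\delta\}$ starts inside $\{\rho\le\delta\}$. Since $f$ clears $U$, we have $v(\cdot,T_*)>\delta$ on $\overline U$. The cone over $\alpha$ is a filling with compact image in $\overline U$. Hence $c(T_*)>2\eps\Lambda$ for large $\Lambda$. So there is a $T_\Lambda\in[T_-,T_*]$ with $c(T_\Lambda)=2\eps\Lambda$.

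We claim that $w=u(\cdot,T_\Lambda)$ has a critical point $x_\Lambda$, with value $c=2\eps\Lambda$, at which $D^2w$ has at most $k+1$ positive eigenvalues. By Step 3, any such point has $|x_\Lambda|\le R_0$.

Suppose the claim fails. By Step 3 and compactness, there is an $\eta\in(0,\eps\Lambda/8)$ such that $D^2w$ has at least $k+2$ positive eigenvalues at every critical point with $|w-c|\le2\eta$. Take a compactly supported $C^2$-small perturbation $\tilde w$ with $|\tilde w-w|<\eta/2$. We may arrange that $c\pm\eta$ are regular values of $\tilde w$, and that the critical points between these levels are nondegenerate and have at least $k+2$ positive eigenvalues.

Between these levels, $|D\tilde w|\ge1$ outside a compact set. So Morse theory shows that, up to homotopy, $\{\tilde w\ge c-\eta\}$ is obtained from $\{\tilde w\ge c+\eta\}$ by attaching cells of dimension at least $k+2$. The first set contains a filling and the second contains $\alpha$. Therefore the second also contains a filling. On that filling $w>c+\eta/2$, contrary to the definition of $c$. This proves the claim.

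\emph{Step 5: Blow-up.}

Pass to a subsequence along which $x_\Lambda\to x_*$ and $T_\Lambda\to T\in[T_-,T_*]$. Put $X_\Lambda=(x_\Lambda,2\eps\Lambda)$ and consider the flows
\[
s\mapsto\Lambda\,(M_{T_\Lambda+s/\Lambda^2}-X_\Lambda).
\]
Their pressures tend to zero, their area ratios are bounded, and their curvatures are bounded by Lemma \ref{EstLem}(2). By interior estimates, a subsequence converges smoothly, possibly with multiplicity, to a properly immersed mean curvature flow $\{M'_s\}_{s\in\R}$.

Fix $Y\in\R^{N+1}$, $\tau>0$ and $s\in\R$. By Lemma \ref{EstLem}(4), and counting multiplicity,
\[
F_{Y,\tau}(M'_s)\le e^E\limsup_{\Lambda\to\infty}F_{X_\Lambda+Y/\Lambda,\ T_\Lambda+(s+\tau)/\Lambda^2}(M_0).
\]
For these centers and scales, the first term of \eqref{Coarea} tends to $0$ by dominated convergence. The second tends to $F_{x_*,T}(2\eps\Sigma)$. So \eqref{CapBound} gives $\lambda(M'_s)\le\lambda_*<2$. In particular, the limit is embedded and has multiplicity one.

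Dividing the inequalities (2) and (3) of Lemma \ref{EstLem} by $\Lambda$ and passing to the limit gives
\[
|A|\le C\omega\qquad\text{and}\qquad H\ge\frac\eps{2T}\,\omega\ge0\qquad\text{on }M'_s.
\]
At the origin of $M'_0$ we have $\nu=\be$, hence $H>0$, and $A$ has at most $k+1$ positive eigenvalues. Proposition \ref{EternalProp} now gives $\lambda_*\ge\lambda(\Sp^k)$, a contradiction.
\end{proof}

\section{Density of minimal cones}\label{DenSec}

It remains to find a small pressure that clears $U$. The starting time in the next proposition depends on the cone, but the bound does not.

\begin{prop}\label{ClearProp}
There are $t_0,T_*>0$ such that the pressure $f(t)=\frac23(t+t_0)^{-1/3}$ clears $U$ at time $T_*$, and
\[
\frac14\int_0^{T_*}f^2\,dt<\frac4{n-1}.
\]
\end{prop}

\begin{proof}
This $f$ is a pressure for every $t_0>0$. We translate time, so that subflows start at time $t_0$ and $f(t)=\frac23t^{-1/3}$.

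\emph{Step 1: Choice of constants.}

Let $\gamma=10^{-3}$, $\vartheta=1-4\gamma$ and $K=12\pi^2/(5\vartheta^2)$. For $\zeta>0$ define
\[
\ell=\vartheta t^{2/3},\qquad b=\frac\pi{2\ell},\qquad\sigma=\frac85t,\qquad
P=Kt^{2/3}-2(n-1)t+\zeta t^{5/8}.
\]
Then $\ell'\le f$ and $\sigma'\ge1$. Direct computation gives
\begin{equation}\label{PIneq}
\begin{aligned}
P'+2(n-1)-4\sigma b^2&=\tfrac58\zeta t^{-3/8}>0,\\
P'+2n-P/\sigma&=\tfrac1{24}Kt^{-1/3}+2+\tfrac54(n-1)>0.
\end{aligned}
\end{equation}
The function $P/t$ is strictly decreasing, so $P$ is positive up to a unique zero $T_\zeta$. As $\zeta\to0$,
\[
\frac14\int_0^{T_\zeta}f^2\,dt=\frac{T_\zeta^{1/3}}3\longrightarrow\frac K{6(n-1)}=\frac{2\pi^2}{5\vartheta^2(n-1)}<\frac{3.98}{n-1}.
\]
Fix $\zeta$ so that this integral is less than $4/(n-1)$.

Since $\cC$ is a regular cone, there is a $\kappa>0$ such that each nonzero $y\in\overline U$ lies in a closed ball of radius $\kappa|y|$ contained in $\overline U$. Put $C_1=3n/(\kappa\gamma)$. Because $\frac58<\frac23$, we can fix $t_1<\min\{1,T_\zeta\}$ with $P(t_1)\ge C_1^2t_1^{2/3}$. Define $t_0$ and $\delta$ by
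\[
t_0^{2/3}=2\delta=\gamma t_1^{2/3}.
\]
Let $Z$ be an $f$-subflow with $Z_{t_0}\subset\{\dist(\cdot,\overline V)\le\delta\}$.

\emph{Step 2: Far from the vertex.}

We claim that
\begin{equation}\label{Far}
\dist(y,Z_t)>(1-3\gamma)t^{2/3}\qquad\text{if } t\ge t_1,\ y\in\overline U,\ |y|\ge C_1t^{1/3}.
\end{equation}
Take the ball of radius $\kappa|y|$ associated with $y$. For $t_0\le s\le t$, consider the concentric closed ball of radius
\[
r(s)=\kappa|y|-2\delta+s^{2/3}-t_0^{2/3}-\frac{3n(s-t_0)}{\kappa|y|}.
\]
At $s=t_0$ it misses $Z_{t_0}$. By the choice of $C_1$,
\[
r(s)\ge\kappa|y|+(1-\gamma)s^{2/3}-2\gamma t_1^{2/3}\ge\tfrac12\kappa|y|.
\]
So \eqref{BallEq} holds, and the ball of radius $r(t)$ misses $Z_t$. This proves \eqref{Far}.

\emph{Step 3: The barrier.}

Let $z\in\R^{n+1}$ satisfy $|z|\le\gamma t_1^{2/3}$. Then $Z'_t=Z_t-z$ is again an $f$-subflow. Put $d=\dist(\cdot,\overline U)$, and on the region $\{d<\ell(t)\}$ define
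\[
\Phi(x,t)=\frac{|x|^2-d^2-P}{4\sigma}+\log\cos(bd).
\]
Inside $U$, the zero set of $\Phi$ is part of the sphere of radius $\sqrt P$. Inside $V$, it bends like a grim reaper toward the parallel hypersurface $\{d=\ell\}$. We claim that
\begin{equation}\label{Claim}
\Phi<0\quad\text{on }Z'_t\cap\{d<\ell(t)\},\qquad\text{for }t_1\le t<T_\zeta.
\end{equation}

If $p\in\overline U$ is nearest to $x$, then $|x|^2-d^2=|p|^2$, because $\overline U$ is a cone. By \eqref{Far}, every $x\in Z'_t$ with $d(x)\le\ell(t)$ has $|p|<C_1t^{1/3}$. Hence \eqref{Claim} holds at $t=t_1$. Also, $\Phi\to-\infty$ as $d\to\ell$ on bounded sets, so $Z'\cap\{\Phi\ge0\}$ is compact over compact subintervals of $[t_1,T_\zeta)$.

Thus, if \eqref{Claim} fails, it fails at a first time $t$. Points of $Z'_t$ are limits of points of $Z'$ at earlier times. So the restriction of $\Phi$ to $Z'\cap\{t'\le t\}$ has a local maximum, equal to $0$, at some point $(x,t)$. Writing $h=-\log\cos(bd)\ge0$, we have at this point
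\begin{equation}\label{Contact}
|p|^2=P+4\sigma h>0.
\end{equation}

If $x\in U$, then $\Phi=(|x|^2-P)/(4\sigma)$ near $x$. So \eqref{Touch} gives $P'+2n\le0$, contrary to \eqref{PIneq}.

If $x\notin U$, replace $d$ in $\Phi$ by the function $\tilde d$ of Lemma \ref{DistLem}. The formula for $\Phi$ is even in $d$ and decreasing in $|d|$. So the new smooth function, which we still call $\Phi$, has the same local maximum. Put
\[
a=\frac{|p|}{2\sigma},\qquad q=b\tan(bd),\qquad\mu=\frac{a^2}{a^2+q^2}.
\]
At $(x,t)$ we have
\[
D\Phi=a\frac p{|p|}-q\bn,\qquad
D^2\Phi=\frac{I-\bn\otimes\bn}{2\sigma}-(b^2+q^2)\,\bn\otimes\bn-\Big(\frac d{2\sigma}+q\Big)D^2\tilde d.
\]
The hyperplane $\xi^\perp$, where $\xi=D\Phi/|D\Phi|$, is spanned by $\{p,\bn\}^\perp$ and a unit vector $\mathbf t\in\operatorname{span}\{p,\bn\}$ with $(\mathbf t\cdot\bn)^2=\mu$. Using Lemma \ref{DistLem} and the identity $q^2\mu=a^2(1-\mu)$, we find
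\[
\Delta\Phi-D^2\Phi(\xi,\xi)\ge\mu\Big(\frac{n-1}{2\sigma}-b^2\Big)+(1-\mu)\Big(\frac n{2\sigma}-a^2\Big)-O(\eta).
\]
By \eqref{Contact}, $a^2=P/(4\sigma^2)+h/\sigma$. Moreover, since $d<\ell$, $\ell'\le f$, $\sigma'\ge1$ and $q\le|D\Phi|$,
\[
\Phi_t=-\frac{P'}{4\sigma}-\frac{\sigma'}\sigma h+\frac{\ell'}\ell\,d\,q\le-\frac{P'}{4\sigma}-\frac h\sigma+f|D\Phi|.
\]
Insert these estimates in \eqref{Touch} and let $\eta\to0$. The result is
\[
\mu\big(P'+2(n-1)-4\sigma b^2\big)+(1-\mu)\big(P'+2n-P/\sigma\big)\le0,
\]
which contradicts \eqref{PIneq}. This proves \eqref{Claim}.

\emph{Step 4: The vertex.}

Restricting \eqref{Claim} to $\overline U$ gives
\begin{equation}\label{Small}
(Z_t-z)\cap\overline U\subset\{|x|^2<P(t)\}\qquad\text{for }t_1\le t<T_\zeta,\ |z|\le\gamma t_1^{2/3}.
\end{equation}
Fix such a $z$ with $-z\in U$. Choose $t_2\in(t_1,T_\zeta)$ so close to $T_\zeta$ that
\[
\sqrt{P(t_2)}<\tfrac12\dist(-z,\overline V)\le\tfrac12|z|.
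\]
Suppose $y\in Z_{t_2}\cap\overline U$. Applying \eqref{Small} with $0$ in place of $z$ gives $|y|^2<P(t_2)$. It follows that $y-z\in U$ and $|y-z|^2>P(t_2)$, which contradicts \eqref{Small}. So $Z_{t_2}\cap\overline U=\emptyset$.

None of $t_0$, $\delta$ and $t_2$ depends on $Z$. The proposition therefore holds with $T_*=t_2-t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The hypothesis implies that $\cC$ is not flat. Let $U$ be the component with $\pi_k(U)\ne0$, and apply Theorem \ref{TopThm} to the pressure of Proposition \ref{ClearProp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{SharpCor}]
For $n\ge k+2$, one component of the complement of $\cC_{k,n-1-k}$ is homotopy equivalent to $\Sp^k$. Theorem \ref{MainThm} and \eqref{Cliff} below give
\[
e^{-\frac4{n-1}}\lambda(\Sp^k)\le\theta(n,k)\le\frac{\lambda(\Sp^{n-1-k})}{\lambda(\Sp^{n-1})}\,\lambda(\Sp^k).
\]
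Both sides tend to $\lambda(\Sp^k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{FreeCor}]
Put $y=\log(\Theta(\cC)/\sqrt2)$ and $m=n-1$. By Theorem \ref{MainThm} and \eqref{sj} below, $y>0.0723/k-4/m$. By \eqref{SY}, \eqref{Cliff} and \eqref{sj},
\[
y>\frac{4\cdot0.0723-\frac1{12}}m>\frac{0.205}m.
\]
Eliminating $m$ and using \eqref{sj} once more,
\[
y>\frac{0.205\cdot0.0723}{4.205\,k}>\frac1{288k}>\log\frac{\lambda(\Sp^{24k})}{\sqrt2}. \qedhere
\]
\end{proof}

\appendix

\section{Explicit densities and entropies}\label{App}

The formulas of \cite{Sto} and \cite{IW} can be written as
\begin{equation}\label{Cliff}
\lambda(\Sp^j)=\frac{2\sqrt\pi}{\Gamma(\frac{j+1}2)}\Big(\frac j{2e}\Big)^{\frac j2},
\qquad
\Theta(\cC_{p,q})=\frac{\lambda(\Sp^p)\lambda(\Sp^q)}{\lambda(\Sp^{p+q})}.
\end{equation}
Put $s_j=\log(\lambda(\Sp^j)/\sqrt2)$. Binet's second formula and the duplication formula for $\Gamma$ give
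\[
s_j=2\int_0^\infty\frac{\arctan(2t/j)}{e^{2\pi t}+1}\,dt .
\]
Since $\arctan(y)/y$ is decreasing, $js_j$ increases from $s_1=\frac12\log\frac\pi e$ to $\frac1{12}$. Hence
\begin{equation}\label{sj}
\frac{0.0723}j<s_j<\frac1{12j}.
\end{equation}

Finally, we compare Theorem \ref{MainThm} with \eqref{SY} when $m=n-1\ge60k$. The logarithm of the right side of \eqref{SY}, less $\log\sqrt2$, is at most
\[
s_{\lfloor m/2\rfloor}+s_{\lceil m/2\rceil}-s_m<\frac m{3(m^2-1)}-\frac{0.0723}m<\frac{0.27}m.
\]
The corresponding quantity for Theorem \ref{MainThm} is
\[
s_k-\frac4m>\frac{60\cdot0.0723-4}m>\frac{0.33}m.
\]
So Theorem \ref{MainThm} is the stronger bound in this range.

\end{document}
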